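\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\hJ}{\widehat{\mathbf{J}}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Etot}{E_{\mathrm{tot}}}
\newcommand{\Efree}{E_{\mathrm{free}}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}

\numberwithin{equation}{section}

\begin{document}

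\title{A Short Existence Proof for an Incompressible
Navier-Stokes/Cahn-Hilliard System with Degenerate Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abels, Depner and Garcke showed that the Abels-Garcke-Gr\"un model for two
incompressible fluids of different densities has global weak solutions when the
mobility is degenerate. We give a short, self-contained proof of this theorem.
The solution is obtained in a single limit from a time discretization in which an
obstacle confines the order parameter to $[-1,1]$. The proof uses no existence
theory for positive mobility, no logarithmic potential and no entropy estimate.
Second derivatives are controlled by the energy dissipation alone, which also
gives the slightly better regularity $L^3(0,T;H^2(\Omega))$ for the order
parameter.
\end{abstract}

\noindent{\bf Key words:} Two-phase flow, diffuse interface model, Navier-Stokes
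equations, Cahn-Hilliard equation, degenerate mobility, obstacle problem

\noindent{\bf AMS-Classification:} Primary: 35Q35; Secondary: 35K65, 35Q30,
76D03, 76T99

\section{Introduction}

A diffuse interface model describes two immiscible fluids by an order parameter
which is close to $1$ in one fluid, close to $-1$ in the other, and passes between
these values in a thin layer. Drops can then merge or split without any change in
the equations. For fluids of equal density the standard model is Model~H of
Hohenberg and Halperin \cite{HH77}, which was analyzed by Boyer \cite{Boy99} and
Abels \cite{Abe09}. For different densities, Lowengrub and Truskinovsky
\cite{LT98} derived a thermodynamically consistent model with a non-solenoidal
velocity, and Abels, Garcke and Gr\"un \cite{AGG12} derived one with a solenoidal
velocity. We consider the latter. In $Q_T=\Omega\times(0,T)$, with a bounded
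smooth domain $\Omega\subset\R^d$, $d=2,3$, it reads
\begin{subequations}\label{system}
\begin{align}
 \partial_t(\rho\bv)+\di\big(\bv\otimes(\rho\bv+\beta\bJ)\big)
   -\di(2\eta(\p)D\bv)+\nabla p
   &=-\di\big(a(\p)\nabla\p\otimes\nabla\p\big),\\
 \di\bv&=0,\\
 \partial_t\p+\bv\cdot\nabla\p+\di\bJ=0,\qquad \bJ&=-m(\p)\nabla\mu,\\
 \Psi'(\p)+a'(\p)\tfrac{|\nabla\p|^2}{2}-\di\big(a(\p)\nabla\p\big)&=\mu,
\end{align}
together with
\begin{equation}
 \bv=0,\quad \partial_n\p=\bJ\cdot n=0\quad\text{on }\partial\Omega\times(0,T),
 \qquad (\bv,\p)|_{t=0}=(\bv_0,\p_0).
\end{equation}
\end{subequations}
The unknowns are the velocity $\bv$, the pressure $p$, the order parameter $\p$
and the chemical potential $\mu$. The coefficients $\eta$ and $m$ are the
viscosity and the mobility. If $\tilde\rho_1,\tilde\rho_2>0$ denote the densities
of the pure fluids, the mixture has the density
\[
 \rho=\rho(\p)=\tfrac12(\tilde\rho_1+\tilde\rho_2)+\beta\p,\qquad
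 \beta=\tfrac12(\tilde\rho_2-\tilde\rho_1).
\]
Smooth solutions dissipate the total energy
\begin{equation}\label{energy}
\begin{split}
 \Etot(\p,\bv)&=\int_\Omega\rho(\p)\frac{|\bv|^2}{2}\,dx+\Efree(\p),\\
 \Efree(\p)&=\int_\Omega\Big(\Psi(\p)+a(\p)\frac{|\nabla\p|^2}{2}\Big)dx .
\end{split}
\end{equation}

The degenerate mobility $m(\p)=1-\p^2$ switches off diffusion in the pure fluids.
For this case Abels, Depner and Garcke \cite{ADG13b} proved that weak solutions
exist, and theirs is the only proof of the theorem that we know. It takes two
successive limits. The first is carried out in \cite{ADG13a}, where the problem
with positive mobility and singular potential is solved by an implicit time
discretization, subdifferential calculus and the Leray-Schauder principle. That
result is then applied to a regularized mobility and to $\Psi$ plus a small
logarithmic term. The second limit requires the entropy estimate of Elliott and
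Garcke \cite{EG96} and a quantitative bound for the derivative of the logarithmic
term. This in turn requires a bound for the mean value of $\mu$ and a separate
treatment of the data $\p_0\equiv\pm1$.

We reach the same theorem in one limit, by means of three observations.
\begin{enumerate}
\item If $|\p|\le1$ is imposed as a constraint, its multiplier is concentrated on
 $\{|\p|=1\}$. There $m(\p)$ and the derivatives of $\p$ vanish almost everywhere.
 So the multiplier drops out of the weak formulation exactly and never has to be
 estimated.
\item The constraint makes the set of admissible $\p$ bounded. A time step can
 therefore be solved by Schauder's theorem, without an a priori estimate, followed
 by a finite system of linear equations for the velocity.
\item The dissipation controls second derivatives at each fixed time. For
 $a\equiv1$ and $\Psi\equiv0$ the argument is
 \[
  \int_\Omega|\Delta\p|^2=\int_\Omega\nabla\mu\cdot\nabla\p
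  \le\Big(\int_\Omega m(\p)|\nabla\mu|^2\Big)^{\frac12}
     \Big(\int_\Omega\frac{|\nabla\p|^2}{m(\p)}\Big)^{\frac12},
 \]
 and the last integral is at most $C\|\p\|_{H^2}$ by an inequality of Lions and
 Villani \cite{LV95}. This replaces the entropy estimate.
\end{enumerate}

Several ingredients come from earlier work. The obstacle formulation of the
Cahn-Hilliard equation was analyzed by Blowey and Elliott \cite{BE91}; for
\eqref{system} with positive mobility see \cite{HKW17,AGG24}. Barrett, Blowey and
Garcke \cite{BBG99} combined a variational inequality with a degenerate mobility
in a finite element method, whose convergence they proved in one dimension. The
difference quotient by which we treat the coefficient $a$ is taken from
\cite{ADG13a}. Transporting $\p$ with the old velocity, and paying for this by a
mobility of the size of the time step, is a device of Minjeaud \cite{Min13}. Such
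splittings, and difference quotients of $\Psi$, are used for \eqref{system} in
\cite{GT14,GGM16}. Lisini, Matthes and Savar\'e \cite{LMS12} applied the
Lions-Villani inequality to the degenerate Cahn-Hilliard equation, but their
$H^2$-bound comes from the entropy. Closest to the third observation is a result
of Conti, Giorgini and Ricchi \cite{CGR26}, who build on Canc\`es and Matthes
\cite{CM23}. For the Cahn-Hilliard equation with $a(\p)=2/(1-\p^2)$ they derive an
$H^2$-bound from the dissipation when $\Omega$ is convex, and they use the entropy
in other domains.

The article is organized as follows. Section~\ref{sec:prelim} fixes the notation
and proves two elliptic lemmas. In Subsection~\ref{sec:theorem} we define weak
solutions and state the theorem. The time discretization is solved and estimated
in Subsection~\ref{sec:approx}, and the limit is taken in
Subsection~\ref{sec:limit}.

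\section{Preliminaries and Notation}\label{sec:prelim}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of
$L^2(\Omega)$, and $(\cdot,\cdot)_{Q_T}$ for the integral of a product over $Q_T$.
Our conventions are $(\bv\otimes\bw)_{ij}=v_iw_j$,
$(\nabla\bv)_{ij}=\partial_jv_i$ and $D\bv=\frac12(\nabla\bv+\nabla\bv^T)$.

\medskip\noindent{\bf Function spaces:}
$C^\infty_{0,\sigma}(\Omega)$ consists of the smooth, compactly supported,
solenoidal vector fields, and $L^2_\sigma(\Omega)$ is its closure in
$L^2(\Omega)^d$. Elements of $L^2_\sigma(\Omega)$ are orthogonal to gradients, and
$2\|D\bv\|^2=\|\nabla\bv\|^2$ for $\bv\in C^\infty_{0,\sigma}(\Omega)$. The space
of bounded, weakly continuous functions $[0,T]\to X$ is $BC_w([0,T];X)$. We also
set
\[
 H^2_n(\Omega)=\{w\in H^2(\Omega):\partial_nw|_{\partial\Omega}=0\},\qquad
 \K=\{\phi\in L^2(\Omega):|\phi|\le1\text{ a.e.}\}.
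\]

\medskip\noindent{\bf Standard facts:}
Besides the theorems of Lax-Milgram, Sobolev, Rellich and Schauder, we use the
following.
\begin{itemize}
\item[(F1)] If $w\in H^1(\Omega)$, $f\in L^2(\Omega)$ and
 $(\nabla w,\nabla\zeta)=(f,\zeta)$ for all $\zeta\in H^1(\Omega)$, then
 $w\in H^2_n(\Omega)$ and $-\Delta w=f$. On $H^2_n(\Omega)$ we have
 $\|w\|_{H^2}\le C(\|\Delta w\|+\|w\|)$.
\item[(F2)] If $w\in H^1(\Omega)$ and $c\in\R$, then $\nabla w=0$ a.e.\ on
 $\{w=c\}$, see \cite[Lemma~7.7]{GT01}. If $w\in H^2(\Omega)$, a second
 application gives $\Delta w=0$ a.e.\ on $\{w=c\}$.
\item[(F3)] Let $f_j$ be uniformly bounded and converge in measure to $f$, on
 $\Omega$ or on $Q_T$. If $g_j\to g$ strongly (weakly) in $L^2$, then
 $f_jg_j\to fg$ strongly (weakly) in $L^2$. This follows from dominated
 convergence.
\end{itemize}

\medskip\noindent{\bf Two elliptic lemmas:}
Both are classical, see \cite{BS68} for the first and \cite{LV95},
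\cite[Lemma~A.1]{LMS12} for the second. We prove them in the form needed here.

\begin{lemma}\label{lem:obstacle}
Let $I=[\alpha_-,\alpha_+]$ with $\alpha_-<0<\alpha_+$. For each
$g\in L^2(\Omega)$ there is a unique $u=S(g)\in H^2_n(\Omega)$ with values in $I$
such that
\begin{equation}\label{VI}
 (-\Delta u+u-g,\,u-w)\le0\qquad\text{for all measurable }w\colon\Omega\to I.
\end{equation}
Moreover $\|S(g)-S(g')\|_{H^1}\le\|g-g'\|$, and $-\Delta u+u=g$ a.e.\ on
$\{\alpha_-<u<\alpha_+\}$.
\end{lemma}

\begin{proof}
Let $\pi(r)=\max(r-\alpha_+,0)+\min(r-\alpha_-,0)$, and let $u_j$ minimize the
convex, coercive functional
$\frac12\|w\|_{H^1}^2+\frac j2\|\pi(w)\|^2-(g,w)$ on $H^1(\Omega)$. By (F1),
$u_j\in H^2_n(\Omega)$ and
\[
 -\Delta u_j+u_j+j\pi(u_j)=g .
\]
Since $\pi'\ge0$ and $r\pi(r)\ge0$, testing with $\pi(u_j)$ gives
$j\|\pi(u_j)\|\le\|g\|$. Hence $u_j$ is bounded in $H^2(\Omega)$. A subsequence
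converges weakly in $H^2_n(\Omega)$ and strongly in $L^2(\Omega)$ to some $u$ with
$\pi(u)=0$. If $w$ has values in $I$, then $\pi(u_j)(u_j-w)\ge0$. So $u_j$
satisfies \eqref{VI}, and so does $u$.

If $u,u'$ belong to $g,g'$, we insert each into the inequality for the other and
add. This gives $\|u-u'\|_{H^1}^2\le(g-g',u-u')$, and hence uniqueness and the
Lipschitz bound. For the last assertion take
$w=u-\operatorname{dist}(u,\partial I)\operatorname{sign}(-\Delta u+u-g)$.
\end{proof}

\begin{lemma}\label{lem:LV}
If $w\in H^2_n(\Omega)$ and $\inf w>0$, then
$\big\||\nabla w|^2/w\big\|\le4\|\nabla^2w\|$.
\end{lemma}

\begin{proof}
Put $z=|\nabla w|^2/w$. As $\nabla w\in L^6(\Omega)^d$, we have
$z\in W^{1,3/2}(\Omega)\hookrightarrow L^2(\Omega)$, and Green's formula extends
to this test function by density. Thus
\[
 -\int_\Omega z\,\Delta w\,dx=\int_\Omega\nabla z\cdot\nabla w\,dx
 =\int_\Omega\Big(\frac{2\,\nabla w\cdot\nabla^2w\,\nabla w}{w}-z^2\Big)dx ,
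\]
and therefore $\|z\|^2\le(2+\sqrt d)\,\|z\|\,\|\nabla^2w\|$.
\end{proof}

\section{Existence of Weak Solutions}

The energy gives no control of $\nabla\mu$ where the mobility vanishes. Following
\cite{EG96,ADG13b}, we therefore take $(\bv,\p,\bJ)$ as unknowns and state the
relation $\bJ=-m(\p)\nabla\mu$ in weak form.

\subsection{Assumptions and Existence Theorem for Weak Solutions}
\label{sec:theorem}

The hypotheses are those of \cite{ADG13b}.

\begin{assumption}\label{assumptions}
$\Omega\subset\R^d$, $d=2,3$, is a bounded domain with smooth boundary,
$\tilde\rho_1,\tilde\rho_2>0$, and the following holds.
\begin{enumerate}
\item $a,\Psi\in C^1(\R)$ and $\eta\in C^0(\R)$, and there are constants
 $c_0,K>0$ with $c_0\le a(s),\eta(s)\le K$ for all $s$.
\item $m(s)=\max(1-s^2,0)$.
\end{enumerate}
\end{assumption}

Let $A(s)=\int_0^s\sqrt{a(\tau)}\,d\tau$. Both $A$ and $A^{-1}$ are Lipschitz
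continuous and of class $C^2$. For smooth $\p$ we have
$a(\p)|\nabla\p|^2=|\nabla A(\p)|^2$ and
$\mu=\Psi'(\p)-\sqrt{a(\p)}\,\Delta A(\p)$, and
$\di(a(\p)\nabla\p\otimes\nabla\p)$ differs from
$\sqrt{a(\p)}\,\Delta A(\p)\nabla\p$ by a gradient. This leads to the following
notion.

\begin{definition}\label{def:weak}
Let $0<T<\infty$, $\bv_0\in L^2_\sigma(\Omega)$ and $\p_0\in H^1(\Omega)\cap\K$.
A weak solution of \eqref{system} is a triple
\begin{align*}
 &\bv\in BC_w([0,T];L^2_\sigma(\Omega))\cap L^2(0,T;H^1_0(\Omega)^d),\\
 &\p\in BC_w([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),
   \quad|\p|\le1\text{ a.e. in }Q_T,\\
 &\bJ\in L^2(Q_T)^d
\end{align*}
with $(\bv,\p)|_{t=0}=(\bv_0,\p_0)$ that satisfies
\begin{multline}\label{weak1}
 -(\rho\bv,\partial_t\bpsi)_{Q_T}+(\di(\rho\bv\otimes\bv),\bpsi)_{Q_T}
 +(2\eta(\p)D\bv,D\bpsi)_{Q_T}\\
 -(\bv\otimes\beta\bJ,\nabla\bpsi)_{Q_T}
 =-\big(\sqrt{a(\p)}\,\Delta A(\p)\nabla\p,\bpsi\big)_{Q_T}
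\end{multline}
for all $\bpsi\in C^\infty_0(Q_T)^d$ with $\di\bpsi=0$,
\begin{equation}\label{weak2}
 -(\p,\partial_t\zeta)_{Q_T}+(\bv\cdot\nabla\p,\zeta)_{Q_T}
 =(\bJ,\nabla\zeta)_{Q_T}
\end{equation}
for all $\zeta\in C^\infty_0((0,T);C^1(\ol\Omega))$, and
\begin{equation}\label{weak3}
 (\bJ,\bxi)_{Q_T}
 =\big(\Psi'(\p)-\sqrt{a(\p)}\,\Delta A(\p),\,\di(m(\p)\bxi)\big)_{Q_T}
\end{equation}
for all $\bxi\in L^2(0,T;H^1(\Omega)^d)\cap L^\infty(Q_T)^d$ with $\bxi\cdot n=0$
on $\partial\Omega\times(0,T)$.
\end{definition}

\begin{remark}
This is the definition of \cite{ADG13b}, where $\Psi'(\p)$ is written as
$\sqrt{a(\p)}\,\widetilde\Psi'(A(\p))$ with $\widetilde\Psi=\Psi\circ A^{-1}$. We
have corrected a misprint: the arXiv version has a minus sign on the right of
\eqref{weak3}. The identity is introduced there as the weak form of
$\bJ=-m(\p)\nabla\mu$, and integration by parts gives the sign above.
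\end{remark}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{assumptions} hold, and let $0<T<\infty$,
$\bv_0\in L^2_\sigma(\Omega)$ and $\p_0\in H^1(\Omega)$ with $|\p_0|\le1$ a.e.
Then \eqref{system} has a weak solution $(\bv,\p,\bJ)$ such that
$\bJ=\sqrt{m(\p)}\,\hJ$ for some $\hJ\in L^2(Q_T)^d$ and
\begin{equation}\label{energyineq}
 \Etot(\p(t),\bv(t))+\int_s^t\!\!\int_\Omega
 \big(2\eta(\p)|D\bv|^2+|\hJ|^2\big)\,dx\,d\tau\le\Etot(\p(s),\bv(s))
\end{equation}
for almost all $s\in[0,T)$, including $s=0$, and all $t\in[s,T]$. In particular
$\bJ=0$ a.e.\ on $\{|\p|=1\}$. Moreover, $\p\in L^3(0,T;H^2(\Omega))$.
\end{theorem}

Apart from the last sentence, this is the main theorem of \cite{ADG13b}. The proof
occupies the next two subsections.

\subsection{Approximation and Energy Estimates}\label{sec:approx}

Let $\rho_*=\min(\tilde\rho_1,\tilde\rho_2)$, so that $\rho(s)\ge\rho_*$ for
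$|s|\le1$. Choose a sequence $\bpsi_1,\bpsi_2,\dots$ in
$C^\infty_{0,\sigma}(\Omega)$ that is dense in this space for the norm of
$C^1(\ol\Omega)^d$. The only parameter of the approximation is $N\in\N$. We set
\[
 h=T/N,\qquad\e=h/\rho_*,\qquad m_\e=m+\e,\qquad
 V_N=\operatorname{span}\{\bpsi_1,\dots,\bpsi_N\},
\]
and take $N$ so large that $\e\le1$. Constants $C$ do not depend on $N$. Let
$I=[\alpha_-,\alpha_+]=A([-1,1])$. For $f=A$ and $f=\Psi$ we use the difference
quotient
\[
 f[r,s]=\int_0^1f'(s+\theta(r-s))\,d\theta .
\]
It is continuous in $(r,s)$, and $f[r,s](r-s)=f(r)-f(s)$ and $f[r,r]=f'(r)$. Also
$\sqrt{c_0}\le A[r,s]\le\sqrt K$.

One time step is defined as follows. Given $\bv^-\in L^2_\sigma(\Omega)$ and
$\p^-\in H^1(\Omega)\cap\K$, we seek $\p\in\K$ with $u:=A(\p)\in H^2_n(\Omega)$,
$\mu\in H^1(\Omega)$ and $\bv\in V_N$. With the abbreviations
\[
 \rho=\rho(\p),\quad\rho^-=\rho(\p^-),\quad
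 \bJ=-m_\e(\p)\nabla\mu,\quad\bF=\rho\bv^-+\beta\bJ,
\]
we require
\begin{subequations}\label{step}
\begin{gather}
 \tfrac1h(\p-\p^-,\zeta)+\e(\mu,\zeta)=(\p\bv^-+\bJ,\nabla\zeta),\label{S1}\\
 \Big(-\Delta u-\frac{\mu-\Psi[\p,\p^-]}{A[\p,\p^-]},\;u-w\Big)\le0,\label{S2}\\
 \begin{split}
 \tfrac1h(\rho\bv-\rho^-\bv^-,\bpsi)-(\bv\otimes\bF,\nabla\bpsi)
   +\tfrac{\beta\e}{2}(\mu\bv,\bpsi)\qquad\qquad\\
   {}+(2\eta(\p)D\bv,D\bpsi)=-(\p\nabla\mu,\bpsi)
 \end{split}\label{S3}
\end{gather}
\end{subequations}
for all $\zeta\in H^1(\Omega)$, all measurable $w\colon\Omega\to I$ and all
$\bpsi\in V_N$. The term $\e(\mu,\zeta)$ makes \eqref{S1} coercive in $\mu$. It
perturbs the mass balance, and the third term of \eqref{S3} compensates for this.

\begin{lemma}\label{lem:step}
Problem \eqref{step} has a solution.
\end{lemma}

\begin{proof}
The first two conditions do not contain $\bv$, and we solve them first. For
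$\phi\in\K$ let $\mu_\phi\in H^1(\Omega)$ be the Lax-Milgram solution of
\[
 (m_\e(\phi)\nabla\mu_\phi,\nabla\zeta)+\e(\mu_\phi,\zeta)
 =(\phi\bv^-,\nabla\zeta)-\tfrac1h(\phi-\p^-,\zeta)
 \qquad\text{for all }\zeta\in H^1(\Omega).
\]
Since $|\phi|\le1$, the functions $\mu_\phi$ form a bounded subset of
$H^1(\Omega)$. If $\phi_j\to\phi$ in $\K\subset L^2(\Omega)$, we subtract the
equations, test with $\mu_{\phi_j}-\mu_\phi$ and find from (F3) that
\[
 \e\|\mu_{\phi_j}-\mu_\phi\|_{H^1}
 \le\|(m(\phi_j)-m(\phi))\nabla\mu_\phi\|+\|(\phi_j-\phi)\bv^-\|
   +\tfrac1h\|\phi_j-\phi\|\to0 .
\]
Hence
\[
 g_\phi=A(\phi)+\frac{\mu_\phi-\Psi[\phi,\p^-]}{A[\phi,\p^-]}
\]
is a bounded, continuous function of $\phi\in\K$ with values in $L^2(\Omega)$. By
Lemma~\ref{lem:obstacle}, $\phi\mapsto A^{-1}(S(g_\phi))$ maps the closed convex
set $\K$ continuously into itself. Its range is bounded in $H^1(\Omega)$, hence
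relatively compact in $L^2(\Omega)$. Schauder's theorem provides a fixed point
$\p$. With $\mu=\mu_\p$ we have \eqref{S1}, and \eqref{VI} for
$u=A(\p)=S(g_\p)$ is \eqref{S2}.

Now \eqref{S3} is a square linear system for $\bv\in V_N$. We multiply \eqref{S1}
by $\beta$ and use $(\bv^-,\nabla\zeta)=0$ to get the mass balance
\[
 \tfrac1h(\rho-\rho^-,\zeta)+\beta\e(\mu,\zeta)=(\bF,\nabla\zeta).
\]
For any $\bv\in V_N$, the choice $\zeta=|\bv|^2/2$ gives
\begin{equation}\label{cancel}
 -(\bv\otimes\bF,\nabla\bv)+\tfrac{\beta\e}{2}(\mu\bv,\bv)
 =-\tfrac1{2h}(\rho-\rho^-,|\bv|^2).
\end{equation}
So the quadratic form of the system is
$\frac1{2h}(\rho+\rho^-,|\bv|^2)+(2\eta(\p)D\bv,D\bv)$. It is positive definite,
and \eqref{S3} is solvable.
\end{proof}

For a solution of \eqref{step} we define
\begin{equation}\label{defnu}
 \hJ=-\sqrt{m(\p)}\,\nabla\mu,\qquad
 \nu=\Psi[\p,\p^-]-A[\p,\p^-]\,\Delta u .
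\end{equation}
By the last assertion of Lemma~\ref{lem:obstacle}, $\mu=\nu$ a.e.\ on
$\{|\p|<1\}$. On $\{|\p|=1\}$ the functions $m(\p)$, $\nabla\p$ and $\Delta u$
vanish a.e., by (F2). Therefore
\begin{equation}\label{munu}
 \mu\,m(\p)=\nu\,m(\p),\qquad\mu\nabla\p=\nu\nabla\p,\qquad
 \mu\Delta u=\nu\Delta u\qquad\text{a.e. in }\Omega .
\end{equation}
These identities are the reason why the multiplier $\mu-\nu$ plays no further
role.

\begin{lemma}\label{lem:estimates}
Every solution of \eqref{step} satisfies
\begin{align*}
 (i)\quad&\Etot(\p,\bv)+h\Big(\int_\Omega2\eta(\p)|D\bv|^2\,dx+\|\hJ\|^2
   +\frac\e2\|\mu\|_{H^1}^2\Big)\le\Etot(\p^-,\bv^-),\\
 (ii)\quad&\|u\|_{H^2}^3+\|\p\|_{H^2}^3
   \le C\big(1+\|\hJ\|^2+\e\|\nabla\mu\|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
$(i)$ Let $u^-=A(\p^-)$, so that $u-u^-=A[\p,\p^-](\p-\p^-)$. With $w=u^-$,
\eqref{S2} becomes
\[
 (\nabla u,\nabla u-\nabla u^-)+\int_\Omega\big(\Psi(\p)-\Psi(\p^-)\big)dx
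 \le(\mu,\p-\p^-).
\]
The left side is at least $\Efree(\p)-\Efree(\p^-)$. We evaluate the right side by
\eqref{S1} with $\zeta=\mu$ and obtain
\[
 \Efree(\p)-\Efree(\p^-)+h\|\hJ\|^2+h\e\|\mu\|_{H^1}^2\le h(\p\nabla\mu,\bv^-).
\]
By \eqref{cancel}, equation \eqref{S3} with $\bpsi=\bv$ reads
\[
 \frac12\int_\Omega\big(\rho|\bv|^2-\rho^-|\bv^-|^2+\rho^-|\bv-\bv^-|^2\big)dx
 +h\int_\Omega2\eta(\p)|D\bv|^2\,dx=-h(\p\nabla\mu,\bv).
\]
We add these two relations. Since $|\p|\le1$ and $\e=h/\rho_*$, the resulting
right side satisfies
\[
 h(\p\nabla\mu,\bv^--\bv)
 \le\frac{\rho_*}2\|\bv-\bv^-\|^2+\frac{h\e}2\|\nabla\mu\|^2 .
\]
Both terms can be absorbed on the left, which proves $(i)$.

$(ii)$ Put $Y=1+\|\Delta u\|$ and
$R^2=\|\sqrt{m_\e(\p)}\,\nabla\mu\|^2=\|\hJ\|^2+\e\|\nabla\mu\|^2$. As $u$ has
values in $I$, (F1) gives $\|u\|_{H^2}\le CY$. The functions
$w_1=u-\alpha_-+\e$ and $w_2=\alpha_+-u+\e$ lie in $H^2_n(\Omega)$, are at least
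$\e$, and satisfy
\[
 \min(w_1,w_2)\le\sqrt K\,(1-|\p|)+\e\le C\,m_\e(\p).
\]
Applying Lemma~\ref{lem:LV} to both, we get
\begin{equation}\label{weighted}
 \big\||\nabla u|^2/m_\e(\p)\big\|\le CY .
\end{equation}
Now \eqref{defnu}, \eqref{munu} and the Cauchy-Schwarz inequality yield
\begin{align*}
 \sqrt{c_0}\,\|\Delta u\|^2-C\|\Delta u\|
 &\le-(\nu,\Delta u)=-(\mu,\Delta u)=(\nabla\mu,\nabla u)\\
 &\le R\Big(\int_\Omega\frac{|\nabla u|^2}{m_\e(\p)}\,dx\Big)^{\frac12}
 \le CRY^{\frac12}.
\end{align*}
Thus $Y^2\le C(Y+RY^{1/2})$, and Young's inequality gives $Y^3\le C(1+R^2)$.
Finally, $\big\||\nabla u|^2\big\|\le CY$ by \eqref{weighted}, because
$m_\e\le2$. The formula
$\nabla^2\p=(A^{-1})'(u)\nabla^2u+(A^{-1})''(u)\nabla u\otimes\nabla u$ then shows
that $\|\p\|_{H^2}\le CY$.
\end{proof}

\subsection{Passing to the Limit in the Approximation}\label{sec:limit}

Starting from $(\bv_0,\p_0)$, we solve \eqref{step} $N$ times. For each quantity
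$f$ above, $f_h$ denotes the function of time that takes on $((k-1)h,kh]$ the
value of $f$ in the $k$-th step, and $(\bv_h,\p_h)(0)=(\bv_0,\p_0)$. In particular
$(\bv_h^-,\p_h^-)$ equals $(\bv_0,\p_0)$ on $(0,h]$ and $(\bv_h,\p_h)(\cdot-h)$ on
$(h,T]$. We write $t_h=h\lceil t/h\rceil$. Limits are taken as $N\to\infty$, along
subsequences that we do not relabel.

Summing Lemma~\ref{lem:estimates}\,$(i)$ over the steps gives, for
$0\le s\le t\le T$,
\begin{multline}\label{discenergy}
 \Etot(\p_h(t),\bv_h(t))
 +\int_{s_h}^{t_h}\Big(\int_\Omega2\eta(\p_h)|D\bv_h|^2\,dx+\|\hJ_h\|^2
   +\frac\e2\|\mu_h\|_{H^1}^2\Big)d\tau\\
 \le\Etot(\p_h(s),\bv_h(s)).
\end{multline}
Recall that $|\p_h|\le1$, so that $\rho_h\ge\rho_*$ and $\Psi(\p_h)$ is bounded.
Taking $s=0$ and using Lemma~\ref{lem:estimates}\,$(ii)$, we find
\begin{equation}\label{bounds}
\begin{gathered}
 \sup_{0\le t\le T}\big(\|\bv_h(t)\|+\|\p_h(t)\|_{H^1}\big)\le C_0,\\
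 \|\bv_h\|_{L^2(0,T;H^1)}+\|\hJ_h\|_{L^2(Q_T)}
   +\sqrt\e\,\|\mu_h\|_{L^2(0,T;H^1)}\le C,\\
 \|u_h\|_{L^3(0,T;H^2)}+\|\p_h\|_{L^3(0,T;H^2)}\le C .
\end{gathered}
\end{equation}
Hence $\e\mu_h\to0$ in $L^2(0,T;H^1(\Omega))$. Moreover, $\nu_h$,
$\bJ_h=\sqrt{m(\p_h)}\,\hJ_h-\e\nabla\mu_h$ and $\bF_h$ are bounded in $L^2(Q_T)$.

By \eqref{munu}, the right side of \eqref{S3} equals
$(\mu\nabla\p,\bpsi)=(\nu\nabla\p,\bpsi)$. Summation of \eqref{S1} and \eqref{S3}
therefore gives, for $t\in[0,T]$, $\zeta\in C^1(\ol\Omega)$ and $\bpsi\in V_N$,
\begin{equation}\label{integrated}
\begin{split}
 (\p_h(t),\zeta)&=(\p_0,\zeta)+\int_0^{t_h}p_h(\zeta)\,d\tau,\\
 (\rho_h(t)\bv_h(t),\bpsi)&=(\rho(\p_0)\bv_0,\bpsi)+\int_0^{t_h}q_h(\bpsi)\,d\tau,
\end{split}
\end{equation}
where
\begin{align*}
 p_h(\zeta)&=(\p_h\bv_h^-+\bJ_h,\nabla\zeta)-(\e\mu_h,\zeta),\\
 q_h(\bpsi)&=(\bv_h\otimes\bF_h,\nabla\bpsi)-(2\eta(\p_h)D\bv_h,D\bpsi)
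   +(\nu_h\nabla\p_h,\bpsi)-\tfrac\beta2(\e\mu_h\bv_h,\bpsi).
\end{align*}
Each term is the integral of a factor bounded in $L^2(Q_T)$ against a factor
bounded in $L^\infty(0,T;L^2(\Omega))$. So for fixed $\zeta$ and $\bpsi$, the
functions $p_h(\zeta)$ and $q_h(\bpsi)$ are bounded in $L^2(0,T)$.

\medskip\noindent{\bf Convergence at every time.}
Let $\zeta_1,\zeta_2,\ldots\in C^1(\ol\Omega)$ be dense in $L^2(\Omega)$. The set
\[
 X=\{(\bw,\phi)\in L^2_\sigma(\Omega)\times H^1(\Omega):
   \|\bw\|+\|\phi\|_{H^1}\le C_0,\ \phi\in\K\}
\]
is compact and metrizable in the weak topology. Give $(\R^2)^\N$ the product
topology and define
\[
 \ell\colon X\to(\R^2)^\N,\qquad
 \ell(\bw,\phi)=\big((\phi,\zeta_j),\,(\rho(\phi)\bw,\bpsi_j)\big)_{j\in\N}.
\]
This map is continuous by Rellich's theorem and (F3). It is also injective.
Indeed, the numbers $(\phi,\zeta_j)$ determine $\phi$. If
$(\rho(\phi)(\bw-\bw'),\bpsi_j)=0$ for all $j$, then
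$(\rho(\phi)(\bw-\bw'),\bw-\bw')=0$ by density, and so $\bw=\bw'$. Hence $\ell$ is
a homeomorphism onto a closed set.

Along a diagonal subsequence, all $p_h(\zeta_j)$ and $q_h(\bpsi_j)$ converge
weakly in $L^2(0,T)$. By \eqref{integrated}, $\ell(\bv_h(t),\p_h(t))$ then
converges for every $t$, and the limit is continuous in $t$. Applying $\ell^{-1}$,
we obtain
\begin{equation}\label{pointwise}
 (\bv_h(t),\p_h(t))\wto(\bv(t),\p(t))\quad\text{in }
 L^2_\sigma(\Omega)\times H^1(\Omega)\quad\text{for every }t\in[0,T].
\end{equation}
The limit is bounded and weakly continuous, and it satisfies $|\p|\le1$ and
$(\bv,\p)(0)=(\bv_0,\p_0)$.

\medskip\noindent{\bf Strong convergence.}
By \eqref{pointwise}, Rellich's theorem and dominated convergence, $\p_h\to\p$ and
$u_h\to u:=A(\p)$ in $L^2(Q_T)$, and $\bv_h\to\bv$ in
$L^2(0,T;H^{-1}(\Omega)^d)$. In view of \eqref{bounds}, we also have
$\bv_h\wto\bv$ in $L^2(0,T;H^1_0(\Omega)^d)$, $u_h\wto u$ in
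$L^3(0,T;H^2_n(\Omega))$ and $\p_h\wto\p$ in $L^3(0,T;H^2(\Omega))$. Thus $\bv$
and $\p$ have the asserted regularity. We apply the inequalities
\[
 \|\bw\|^2\le\|\bw\|_{H^{-1}}\|\bw\|_{H^1_0}\ \text{ on }H^1_0(\Omega)^d,\qquad
 \|\nabla w\|^2\le\|w\|\,\|\Delta w\|\ \text{ on }H^2_n(\Omega)
\]
to $\bv_h-\bv$ and $u_h-u$, and we use (F3) for
$\nabla\p_h=a(\p_h)^{-1/2}\nabla u_h$. This shows
\begin{equation}\label{strong}
 \bv_h\to\bv,\qquad\nabla u_h\to\nabla u,\qquad\nabla\p_h\to\nabla\p
 \qquad\text{in }L^2(Q_T).
\end{equation}
Since translations are continuous in $L^2$, also $\bv_h^-\to\bv$ and
$\p_h^-\to\p$ in $L^2(Q_T)$. Let $\hJ$ be a weak limit of $\hJ_h$. Then (F3) gives
the following weak limits in $L^2(Q_T)$:
\begin{equation}\label{weaklimits}
\begin{aligned}
 \bJ_h&\wto\bJ:=\sqrt{m(\p)}\,\hJ,
 &\nu_h&\wto\nu:=\Psi'(\p)-\sqrt{a(\p)}\,\Delta A(\p),\\
 \bF_h&\wto\rho\bv+\beta\bJ,\qquad
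 &\eta(\p_h)D\bv_h&\wto\eta(\p)D\bv .
\end{aligned}
\end{equation}

\medskip\noindent{\bf The equations.}
By \eqref{strong} and \eqref{weaklimits}, every term of $p_h$ and $q_h$ pairs a
weakly with a strongly convergent factor in $L^2(Q_T)$. So for all $t$,
\eqref{integrated} becomes
\begin{align*}
 (\p(t)-\p_0,\zeta)&=\int_0^t(\p\bv+\bJ,\nabla\zeta)\,d\tau,\\
 (\rho(t)\bv(t)-\rho(\p_0)\bv_0,\bpsi)
 &=\int_0^t\Big((\bv\otimes(\rho\bv+\beta\bJ),\nabla\bpsi)\\
 &\qquad\qquad-(2\eta(\p)D\bv,D\bpsi)+(\nu\nabla\p,\bpsi)\Big)d\tau .
\end{align*}
The second identity holds for each $\bpsi_j$, and by $C^1$-density for all
$\bpsi\in C^\infty_{0,\sigma}(\Omega)$. Given time-dependent test functions as in
Definition~\ref{def:weak}, we insert $\partial_t\zeta(t)$ and
$\partial_t\bpsi(t)$, integrate over $t\in(0,T)$ and use Fubini's theorem. After
an integration by parts in the convective terms this gives \eqref{weak2} and
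\eqref{weak1}, because $\Psi'(\p)\nabla\p=\nabla\Psi(\p)$ is orthogonal to
$\bpsi$.

Next let $\bxi$ be admissible in \eqref{weak3}. Then
\[
 \di(m(\p_h)\bxi)=m(\p_h)\di\bxi-2\p_h\nabla\p_h\cdot\bxi ,
\]
and this converges to $\di(m(\p)\bxi)$ strongly in $L^2(Q_T)$ by \eqref{strong}
and (F3). Integration by parts and \eqref{munu} give
\[
 (\bJ_h+\e\nabla\mu_h,\bxi)_{Q_T}=\big(\mu_h,\di(m(\p_h)\bxi)\big)_{Q_T}
 =\big(\nu_h,\di(m(\p_h)\bxi)\big)_{Q_T}.
\]
The limit of this identity is \eqref{weak3}.

\medskip\noindent{\bf The energy inequality.}
By \eqref{strong}, along a further subsequence,
$\Etot(\p_h(s),\bv_h(s))\to\Etot(\p(s),\bv(s))$ for almost all $s$. For $s=0$ the
two sides are equal. Fix such an $s$ and any $t\in[s,T]$. By \eqref{pointwise} and
(F3), $\sqrt{\rho_h(t)}\,\bv_h(t)$ and $\sqrt{a(\p_h(t))}\,\nabla\p_h(t)$ converge
weakly in $L^2(\Omega)$ to the corresponding expressions in $(\bv(t),\p(t))$, and
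$\Psi(\p_h(t))\to\Psi(\p(t))$ in $L^1(\Omega)$. Again by (F3),
\[
 \mathbf 1_{(s_h,t_h)}\big(\sqrt{2\eta(\p_h)}\,D\bv_h,\hJ_h\big)\wto
 \mathbf 1_{(s,t)}\big(\sqrt{2\eta(\p)}\,D\bv,\hJ\big)\qquad\text{in }L^2(Q_T).
\]
We drop the term with $\mu_h$ in \eqref{discenergy} and use the weak lower
semicontinuity of the $L^2$-norm. This gives \eqref{energyineq} and completes the
proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Abe09} H.~Abels, On a diffuse interface model for two-phase flows of
viscous, incompressible fluids with matched densities, \emph{Arch. Ration. Mech.
Anal.} 194 (2009), 463--506.

\bibitem{ADG13a} H.~Abels, D.~Depner, H.~Garcke, Existence of weak solutions for a
diffuse interface model for two-phase flows of incompressible fluids with
different densities, \emph{J. Math. Fluid Mech.} 15 (2013), 453--480;
arXiv:1111.2493.

\bibitem{ADG13b} H.~Abels, D.~Depner, H.~Garcke, On an incompressible
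Navier-Stokes/Cahn-Hilliard system with degenerate mobility, \emph{Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 1175--1190; arXiv:1210.1011.

\bibitem{AGG24} H.~Abels, H.~Garcke, A.~Giorgini, Global regularity and asymptotic
stabilization for the incompressible Navier-Stokes-Cahn-Hilliard model with
unmatched densities, arXiv:2209.10836.

\bibitem{AGG12} H.~Abels, H.~Garcke, G.~Gr\"un, Thermodynamically consistent,
frame indifferent diffuse interface models for incompressible two-phase flows with
different densities, \emph{Math. Models Methods Appl. Sci.} 22 (2012), 1150013.

\bibitem{BBG99} J.~W.~Barrett, J.~F.~Blowey, H.~Garcke, Finite element
approximation of the Cahn-Hilliard equation with degenerate mobility, \emph{SIAM
J. Numer. Anal.} 37 (1999), 286--318.

\bibitem{BE91} J.~F.~Blowey, C.~M.~Elliott, The Cahn-Hilliard gradient theory for
phase separation with non-smooth free energy. Part I: Mathematical analysis,
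\emph{European J. Appl. Math.} 2 (1991), 233--280.

\bibitem{Boy99} F.~Boyer, Mathematical study of multi-phase flow under shear
through order parameter formulation, \emph{Asymptot. Anal.} 20 (1999), 175--212.

\bibitem{BS68} H.~Br\'ezis, G.~Stampacchia, Sur la r\'egularit\'e de la solution
d'in\'equations elliptiques, \emph{Bull. Soc. Math. France} 96 (1968), 153--180.

\bibitem{CM23} C.~Canc\`es, D.~Matthes, Construction of a two-phase flow with
singular energy by gradient flow methods, \emph{Ann. Sc. Norm. Super. Pisa Cl.
Sci.} (2023).

\bibitem{CGR26} M.~Conti, A.~Giorgini, G.~Ricchi, Global weak solutions to the
Cahn-Hilliard equation with degenerate mobility and singular diffusion,
arXiv:2608.06371.

\bibitem{EG96} C.~M.~Elliott, H.~Garcke, On the Cahn-Hilliard equation with
degenerate mobility, \emph{SIAM J. Math. Anal.} 27 (1996), 404--423.

\bibitem{GT01} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential
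Equations of Second Order}, Springer, 2001.

\bibitem{GGM16} G.~Gr\"un, F.~Guill\'en-Gonz\'alez, S.~Metzger, On fully
decoupled, convergent schemes for diffuse interface models for two-phase flow with
general mass densities, \emph{Commun. Comput. Phys.} 19 (2016), 1473--1502.

\bibitem{GT14} F.~Guill\'en-Gonz\'alez, G.~Tierra, Splitting schemes for a
Navier-Stokes-Cahn-Hilliard model for two fluids with different densities,
\emph{J. Comput. Math.} 32 (2014), 643--664.

\bibitem{HKW17} M.~Hinterm\"uller, T.~Keil, D.~Wegner, Optimal control of a
semidiscrete Cahn-Hilliard-Navier-Stokes system with non-matched fluid densities,
arXiv:1506.03591.

\bibitem{HH77} P.~C.~Hohenberg, B.~I.~Halperin, Theory of dynamic critical
phenomena, \emph{Rev. Mod. Phys.} 49 (1977), 435--479.

\bibitem{LV95} P.-L.~Lions, C.~Villani, R\'egularit\'e optimale de racines
carr\'ees, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 321 (1995), 1537--1541.

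\bibitem{LMS12} S.~Lisini, D.~Matthes, G.~Savar\'e, Cahn-Hilliard and thin film
equations with nonlinear mobility as gradient flows in weighted-Wasserstein
metrics, \emph{J. Differential Equations} 253 (2012), 814--850; arXiv:1201.2367.

\bibitem{LT98} J.~Lowengrub, L.~Truskinovsky, Quasi-incompressible Cahn-Hilliard
fluids and topological transitions, \emph{Proc. R. Soc. Lond. A} 454 (1998),
2617--2654.

\bibitem{Min13} S.~Minjeaud, An unconditionally stable uncoupled scheme for a
triphasic Cahn-Hilliard/Navier-Stokes model, \emph{Numer. Methods Partial
Differential Equations} 29 (2013), 584--618.

\end{thebibliography}

\end{document}
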